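\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ld}{L^2_{\rm div}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{A short proof of the global stability of current-vortex sheets in the two-dimensional ideal incompressible MHD}
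\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A current-vortex sheet is a moving curve across which the tangential velocity and magnetic field of a plasma jump. Cai and Lei proved that, in two-dimensional ideal incompressible magnetohydrodynamics, a flat sheet in a uniform horizontal magnetic field is globally nonlinearly stable. We give a short and self-contained proof of their theorem, including existence and uniqueness. With the magnetic flux function as the vertical coordinate, the free boundary problem becomes a system of one-dimensional wave type for two divergence-free fields on a fixed strip, in which the interface no longer appears. A single weighted energy estimate for this system gives the theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

A perfectly conducting, inviscid and incompressible plasma with velocity $u$, magnetic field $h$ and total pressure $p$ obeys the equations of ideal magnetohydrodynamics (MHD):
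\begin{equation}\label{mhd}
\begin{cases}
\p_tu+u\cdot\nabla u-h\cdot\nabla h+\nabla p=0,\\
\p_th+u\cdot\nabla h-h\cdot\nabla u=0,\\
\dv u=\dv h=0.
\end{cases}
\end{equation}
These equations allow $u$ and $h$ to jump across a curve, provided that the curve is carried by the fluid, is a magnetic line from either side, and supports no jump of the pressure. Such a curve is a current-vortex sheet. We consider a sheet which is a graph in a strip:
\[
\Om=\R\times(-1,1),\qquad \Ga_f=\{x_2=f(t,x_1)\},\qquad N_f=(-\p_1f,1).
\]
The unknowns below and above the sheet are regarded as single functions on $\Om\setminus\Ga_f$, where they solve \eqref{mhd}. The boundary conditions are
\begin{equation}\label{bc0}
\begin{cases}
u\cdot N_f=\p_tf,\quad h\cdot N_f=0&\text{on both sides of }\Ga_f,\\
[p]=0&\text{across }\Ga_f,\\
u\cdot e_2=h\cdot e_2=0&\text{on the walls }\p\Om,
\end{cases}
\end{equation}
where $e_1,e_2$ is the standard basis and $[p]$ is the jump of $p$.

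Without a magnetic field, the sheet suffers from the Kelvin--Helmholtz instability. Cai and Lei \cite{CL24} proved that small localized perturbations of $(u,h)=(0,e_1)$ with a flat sheet exist for all time and stay small. Their proof couples five estimates: two for the free surface, two for the vorticity and current, and one for the tangential derivatives. It also uses weighted estimates of a transmission problem for the pressure, weighted fractional commutator estimates, the paradifferential decomposition of the Dirichlet--Neumann operator, and a separate local existence theory. In this paper we obtain the same theorem from a change of variables and one energy estimate.

\subsection{Review of related works}

The linear stability of planar current-vortex sheets was determined by Syrovatskii \cite{Sy} and Axford \cite{Ax}. Under stronger stability conditions, Trakhinin \cite{Tra} obtained estimates without loss of derivatives for the linearized problem, and Coulombel, Morando, Secchi and Trebeschi \cite{CMST} obtained them for the nonlinear problem. These works symmetrize the equations so that the worst boundary term cancels. Our change of unknowns serves the same purpose. Local well-posedness is due to Sun, Wang and Zhang \cite{SWZ}, who derived a wave equation for the interface; see also Liu and Xin \cite{LX}.

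When there is no interface, global stability of a uniform magnetic field goes back to Bardos, Sulem and Sulem \cite{BSS}. They used the fact that only Alfv\'en waves travelling in opposite directions interact. Extensions which allow dissipation were given by He, Xu and Yu \cite{HXY}, Cai and Lei \cite{CL18}, and Wei and Zhang \cite{WZ}. The same mechanism gives global solutions of one-dimensional wave equations with a null condition: see Luli, Yang and Yu \cite{LYY} for semilinear equations and Zha \cite{Zha} for quasilinear ones. It is also well known that MHD becomes a wave equation along the magnetic lines in Lagrangian coordinates; see \cite{Gi} for a recent use of this fact.

The work closest to ours is \cite{CL24} itself. More recently, Cai \cite{Cai} proved global stability for the plasma-vacuum problem by a more streamlined argument. That argument uses an extra derivative of the pressure, which is available because the pressure vanishes on the free boundary.

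\subsection{Els\"asser variables}

In terms of $\La_\pm=u\pm(h-e_1)$, the problem \eqref{mhd}--\eqref{bc0} reads
\begin{equation}\label{els}
\begin{cases}
(\p_t\mp\p_1)\La_\pm+\La_\mp\cdot\nabla\La_\pm+\nabla p=0,\quad\dv\La_\pm=0&\text{in }\Om\setminus\Ga_f,\\
\La_\pm\cdot N_f=(\p_t\pm\p_1)f\ \text{ from both sides},\quad[p]=0&\text{on }\Ga_f,\\
\La_\pm\cdot e_2=0&\text{on }\p\Om.
\end{cases}
\end{equation}
We prescribe $(\La_\pm,f,\p_tf)|_{t=0}=(\La^0_\pm,f^0,v^0)$, subject to the compatibility conditions
\begin{equation}\label{com}
\begin{cases}
\dv\La^0_\pm=0\ \text{ in }\Om\setminus\Ga_{f^0},\qquad\La_\pm^0\cdot e_2=0\ \text{ on }\p\Om,\\
v^0=(\La^0_\pm\pm e_1)\cdot N_{f^0}\ \text{ on both sides of }\Ga_{f^0}.
\end{cases}
\end{equation}
Let $s\ge4$ be an integer. A \emph{solution} of \eqref{els} is required to satisfy, on each bounded time interval,
\begin{equation}\label{class}
\begin{gathered}
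\sup|f|<1,\qquad\p_tf,\ \p_1f\in L^\infty_tH^{s-\frac12}(\R),\\
\La_\pm\in L^\infty_tH^s(\Om\setminus\Ga_f),\qquad\nabla p\in L^\infty_tL^2(\Om\setminus\Ga_f).
\end{gathered}
\end{equation}

\subsection{Main result}

Write $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $\si_\pm=\langle x_1\pm t\rangle^\mu$. The weighted energy of \cite{CL24} is
\begin{align*}
E_s(t)=\sum_{+,-}\Big(&\sum_{|\alpha|\le3}\|\si_\pm^5\nabla^\alpha\La_\pm\|^2_{L^2(\Om\setminus\Ga_f)}
+\sum_{|\alpha|\le s}\|\si_\pm^2\nabla^\alpha\La_\pm\|^2_{L^2(\Om\setminus\Ga_f)}\\
&+\sum_{j\le s-1}\|\si_\pm^2\langle\p_1\rangle^{\frac12}\p_1^j(\p_t\pm\p_1)f\|^2_{L^2(\R)}\Big).
\end{align*}
The ghost weight energy $G_s(t)$ is the same expression with $\si_\pm^5$ and $\si_\pm^2$ replaced by $\si_\pm^5/\si_\mp$ and $\si_\pm^2/\si_\mp$.

\begin{thm}\label{thm}
Let $s\ge4$ be an integer, $\mu>\frac12$ and $0<c_0<\frac12$. There are constants $\epsilon_0>0$ and $C_0,C_1>1$, depending only on $s,\mu,c_0$, with the following property. If the data satisfy \eqref{com}, $\|f^0\|_{L^\infty}\le1-c_0$ and $E_s(0)\le\epsilon_0$, then \eqref{els} has a unique global solution with these data, and for all $t\ge0$,
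\begin{gather*}
E_s(t)+\int_0^tG_s(\tau)\,\dd\tau\le C_0E_s(0),\\
\|f(t)\|_{L^\infty}\le\|f^0\|_{L^\infty}+C_1E_s(0)^{\frac12}\le1-\frac{c_0}2.
\end{gather*}
\end{thm}

\begin{remark}
For $\frac12<\mu\le\frac35$ this is Theorem 1.1 of \cite{CL24}. The upper bound on $\mu$ plays no role in our proof.
\end{remark}

\begin{remark}
The height of the sheet need not be small. Its oscillation is small as a consequence of the hypotheses, since $\|\p_1f^0\|_{L^1}\le CE_s(0)^{1/2}$. We shall see that $\|f(t)-a\|_{L^\infty}\le C_1E_s(0)^{1/2}$ for a constant $a$.
\end{remark}

\subsection{Main ideas and sketch of the proof}

\subsubsection{Removing the interface}

The sheet and the walls are magnetic lines. They are therefore flat in the coordinates $x=x_1$, $y=\psi$, where $\psi$ is the magnetic flux function. Unlike Lagrangian coordinates, these coordinates do not slip along the sheet. We replace $\La_\pm$ by their Piola transforms $V_\pm$, that is, we transfer their stream functions to the new coordinates. The Jacobian matrix of the change of variables turns out to be an affine function of $V_+-V_-$, so the geometry is not a separate unknown. The equations become
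\[
(\p_t\mp\p_x)V_\pm+\beta_-\p_xV_++\beta_+\p_xV_-+A^{-1}\nabla P=0.
\]
Here $\beta_\pm=O(|V_\pm|)$ are scalars and $A$ is a positive symmetric matrix, all rational functions of $(V_+,V_-)$.

The jump conditions now say only that $V_\pm$ are divergence free, and that $\nabla P$ is a gradient, in the whole strip. Both properties are preserved by $\p_x$. Hence no integral over the sheet occurs in the energy estimate. The functions $(\p_t\pm\p_x)f$ are traces of $V_\pm\cdot e_2$, and the surface energy is recovered at the end from the trace theorem.

The two ingredients of this reduction are classical. Using a stream function as a coordinate is the device of von Mises and Dubreil-Jacotin \cite{DJ}, and flux coordinates are standard in plasma physics. Beale \cite{Be} used the Piola transform to keep the velocity divergence free when flattening a free surface.

\subsubsection{Weighted energy estimate}

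Since the transport coefficients are scalars, we may measure the derivatives of $V_\pm$ with any positive quadratic form. We choose a div-curl form built from $A$, for which the top order pressure term drops out. This treats tangential and normal derivatives together. The lower order pressure terms are controlled by the Leray projection of the flat strip.

The weights are taken from \cite{CL24}: the ghost weight of Alinhac \cite{Al} in the form used in \cite{CL18,CL24}, and the two powers $2\mu$ and $5\mu$. We also take from \cite{CL24} the idea of writing the top order interaction as a time derivative and paying for the error with the larger weight. The resulting energy is a weighted relative of the Frieman--Rotenberg energy \cite{FR}, which was applied to the linear stability of current-vortex sheets in \cite{ITV}.

The system loses only horizontal derivatives, so adding a horizontal viscosity $\nu\p_x^2$ makes it solvable by Picard iteration. We prove the energy estimate directly for the viscous system, up to time $1/\nu$, and let $\nu\to0$.

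\subsection{Further discussions}

The reduction uses a scalar flux function, and hence two space dimensions. The estimate uses the equality of the Alfv\'en speeds on the two sides of the sheet. The questions raised in \cite{CL24} about three dimensions and about unequal field strengths are not addressed here.

Section \ref{s2} derives the new system and states the a priori estimate. Section \ref{s3} collects elementary weighted inequalities, and Section \ref{s4} treats the pressure. The a priori estimate is proved in Section \ref{s5}, and Theorem \ref{thm} in Section \ref{s6}.

\section{Equations in flux coordinates, null condition and energies}\label{s2}

In this section we show that \eqref{els} is equivalent to a system on a fixed strip, and we state the estimate to be proved for that system. Superscripts on vectors denote components, and $\nabla^\perp=(-\p_2,\p_1)$.

\subsection{Flux coordinates}\label{s21}

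Let $\Ld$ be the space of fields $W\in L^2(\Om)$ which are divergence free in $\Om$ in the sense of distributions and tangent to $\p\Om$. Then
\begin{equation}\label{stream}
\Ld=\nabla^\perp H^1_0(\Om).
\end{equation}
Indeed, a stream function of $W$ is constant on each wall. The two constants differ by the flux $\int_{-1}^1W^1\dd x_2$, which belongs to $L^2(\R)$ and is therefore zero. The orthogonal complement of $\Ld$ consists of the gradients which belong to $L^2(\Om)$. For a solution of \eqref{els}, the continuity of $\La_\pm\cdot N_f$ and of $p$ across $\Ga_f$ means that $\La_\pm\in\Ld$ and that $\nabla p\in L^2(\Om)$ in the sense of distributions on $\Om$.

Fix a time. Suppose that $\La_\pm\in\Ld\cap H^s(\Om\setminus\Ga_f)$, and that $h=e_1+\frac12(\La_+-\La_-)$ satisfies $h\cdot N_f=0$ on $\Ga_f$ and $h^1\ge\frac12$. By \eqref{stream}, there is a Lipschitz function $\psi$ with
\[
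h-e_1=\nabla^\perp(x_2-\psi),\qquad x_2-\psi\in H^1_0(\Om).
\]
Thus $h=(\p_2\psi,-\p_1\psi)$, $\psi=\pm1$ on the walls, and $\psi$ equals a constant $a$ on $\Ga_f$. The trace of $x_2-\psi$ on $\Ga_f$ is $f-a$, so
\begin{equation}\label{a}
f-a\in L^2(\R),\qquad\text{and in particular}\quad|a|\le\|f\|_{L^\infty}.
\end{equation}
Since $\p_2\psi\ge\frac12$, the map $(x,y)=(x_1,\psi)$ is a bi-Lipschitz map of $\Om$ onto itself. Its inverse $\Phi$ satisfies
\begin{equation}\label{Phi}
\Phi(x,y)=(x,y+\eta(x,y)),\qquad f=a+\eta(\cdot,a),
\end{equation}
where $\eta=(x_2-\psi)\circ\Phi\in H_0^1(\Om)$. From now on, $\nabla$ and $\nabla^\perp$ applied to functions of $(x,y)$ refer to these variables. Define $V=(V_+,V_-)$ and $P$ by
\begin{equation}\label{V}
\La_\pm\circ\Phi=MV_\pm,\qquad p\circ\Phi=P,\qquad M=J^{-1}\nabla\Phi,\qquad J=1+\p_y\eta.
\end{equation}
The chain rule gives $(\nabla^\perp\theta)\circ\Phi=M\nabla^\perp(\theta\circ\Phi)$. Hence $\La_\pm\in\Ld$ if and only if $V_\pm\in\Ld$. Taking $\theta=x_2-\psi$, we find
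\begin{equation}\label{b}
b:=\tfrac12(V_+-V_-)=\nabla^\perp\eta=(-\p_y\eta,\p_x\eta).
\end{equation}
So $J$ and $M$ are functions of $V$:
\[
J=1-b^1,\qquad Mv=v+v^1\,b/J\quad(v\in\R^2).
\]

\subsection{The equations and the null condition}

Put $\p_\pm=\p_t\pm\p_x$ and
\begin{equation}\label{coef}
\begin{gathered}
A=JM^{T}M,\qquad\lambda_\pm=V_\pm^1/J,\qquad\beta_\pm=\lambda_\pm\big(1\mp\tfrac12\lambda_\mp\big),\\
\cN=\beta_-\p_xV_++\beta_+\p_xV_-.
\end{gathered}
\end{equation}
The scalars $\beta_\pm$ and the entries of $M$, $A$, $A^{-1}$ are polynomials in $V$ and $1/J$. The matrix $A$ is symmetric and positive, depends only on $b$, and equals $I$ when $b=0$. Since $\beta_\pm$ contains the factor $V_\pm^1$, each term of $\cN$ contains both $V_+$ and $V_-$. This is the null condition.

\begin{lem}\label{lem-eq}
For a solution of \eqref{els} with $h^1\ge\frac12$, the number $a$ is independent of time, and
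\begin{equation}\label{sys}
\p_\mp V_\pm+\cN+A^{-1}\nabla P=0,\qquad V_\pm\in\Ld,\qquad\nabla P\in L^2(\Om).
\end{equation}
Conversely, let $|a|<1$, and let $V\in L^\infty_tH^s(\Om\setminus\{y=a\})$ and $\nabla P\in L^\infty_tL^2$ satisfy \eqref{sys} and $|b|\le\frac12$. Then \eqref{Phi}--\eqref{b}, with $\eta\in H^1_0(\Om)$, define a solution of \eqref{els}, and
\begin{equation}\label{trace}
\p_\pm f=V_\pm^2|_{y=a}.
\end{equation}
\end{lem}

\begin{proof}
We first show that in both situations
\begin{equation}\label{kin}
\p_\pm\eta=V_\pm^2,\qquad\p_\pm b=\p_xV_\pm.
\end{equation}
These two statements are equivalent, because $\nabla^\perp V^2_\pm=\p_xV_\pm$ and because $\eta$ and $V_\pm^2$ vanish on the walls. If \eqref{sys} holds, then $\p_-V_+=\p_+V_-$, which is the second statement.

Suppose instead that \eqref{els} holds. Then $f(t)-f(t')\in L^2$, so $a$ is constant by \eqref{a}. The second equation in \eqref{mhd} shows that $h$ is Lipschitz in space and time on each side of the sheet, and it can be written as $\nabla^\perp(\p_t\psi+u\cdot\nabla\psi)=0$. Each side touches a wall, where $\p_t\psi+u\cdot\nabla\psi=0$. So this quantity vanishes everywhere. Differentiating $\psi\circ\Phi=y$ in time gives
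\[
\p_t\eta=u^2\circ\Phi-(u^1\circ\Phi)\,\p_x\eta=\tfrac12(V_+^2+V_-^2).
\]
Together with \eqref{b}, this is the first statement in \eqref{kin}.

Now let $D_\pm=\p_\pm+\lambda_\pm\p_x$. By \eqref{kin}, $\Phi$ is Lipschitz in space and time, and $D_\pm\Phi=\pm e_1+MV_\pm$. So $D_\pm$ is the operator $\p_t\pm\p_1+\La_\pm\cdot\nabla$ written in the new coordinates. For any first order derivative $D$ we have $D(b/J)=J^{-1}M\,Db$, and therefore
\[
D(MV_\pm)=M(DV_\pm+\lambda_\pm Db).
\]
Taking $D=D_\mp$ and using \eqref{kin}, we obtain
\begin{align*}
D_\mp(MV_\pm)&=M\big(\p_\mp V_\pm+\lambda_-\p_xV_++\lambda_+\p_xV_-+\lambda_+\lambda_-\p_xb\big)\\
&=M(\p_\mp V_\pm+\cN).
\end{align*}
Also $(\nabla p)\circ\Phi=(\nabla\Phi)^{-T}\nabla P=MA^{-1}\nabla P$. Hence the evolution equations in \eqref{els} and \eqref{sys} are equivalent.

It remains to check the other conditions in the converse direction. Since $J\ge\frac12$ and $\eta=0$ on the walls, $\Phi$ is a bi-Lipschitz map of $\Om$ onto itself and $\sup|f|<1$. Thus $\La_\pm\in\Ld$ and $\nabla p\in L^2(\Om)$. The identity \eqref{trace} follows from \eqref{kin}, and on either side of the sheet $\La_\pm\cdot N_f=MV_\pm\cdot(-\p_x\eta,1)=V_\pm^2$. The regularity \eqref{class} follows from the chain rule, \eqref{trace} and the trace theorem.
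\end{proof}

\subsection{Energy notations and the a priori estimate}

From now on $a$ is fixed, with $|a|\le1-c_0$. We write $H^n$ for $H^n(\Om\setminus\{y=a\})$ and $\|\cdot\|_n$ for its norm. The derivatives $\p^\alpha=\p_x^{\alpha_1}\p_y^{\alpha_2}$ are taken separately in the two layers, and integrals are over $\Om$ unless otherwise indicated. Constants $c,C>0$, and those implicit in $\lesssim$, $\simeq$ and $O(\cdot)$, depend only on $s,\mu,c_0$. The number $\delta>0$ is chosen small in terms of these constants.

The pair $(k,\gamma)$ always takes the two values $(3,5)$ and $(s,2)$. Set
\[
\cE=\cE(t,V)=\sum_{+,-}\sum_{(k,\gamma)}\|\si_\pm^\gamma V_\pm\|_k^2,\qquad
\cG=\sum_{+,-}\sum_{(k,\gamma)}\|\si_\pm^\gamma\si_\mp^{-1}V_\pm\|_k^2.
\]
Let $\cH^n$ be the Hilbert space of pairs $V\in\Ld\times\Ld$ with squared norm $\sum_{j\le n}\cE(0,\p_x^jV)<\infty$. For $t$ in a bounded interval, $\cE(t,\cdot)^{1/2}$ is an equivalent norm on $\cH^0$. We regularize \eqref{sys} as follows:
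\begin{equation}\label{visc}
\p_\mp V_\pm+\cN+A^{-1}\nabla P=\nu\p_x^2V_\pm,\qquad V_\pm\in\Ld,\qquad\nabla P\in L^2(\Om).
\end{equation}

\begin{prop}\label{prop}
Let $0<\nu\le1$ and $t_*\le1/\nu$. Suppose that $V\in C([0,t_*];\cH^2)\cap C^1([0,t_*];\cH^0)$ solves \eqref{visc} with $\cE\le\delta^2$. Then
\[
\cE(t)+\int_0^t\cG(\tau)\,\dd\tau\lesssim\cE(0),\qquad0\le t\le t_*.
\]
\end{prop}

\section{Preliminary weighted estimates}\label{s3}

This section contains the product estimates and the two lemmas which relate $\cE,\cG$ to $E_s,G_s$. A \emph{weight} is a function $\rho=\si_+^i\si_-^j$ with $i,j\in\mathbb Z$. Only finitely many weights will occur. Uniformly in $t$, they satisfy $|\p_x^n\rho|\lesssim\rho$, and hence
\[
\|\rho g\|_n\simeq\sum_{|\alpha|\le n}\|\rho\,\p^\alpha g\|_0,\qquad0\le n\le s.
\]

\subsection{Weighted Sobolev inequalities}

\begin{lem}\label{lem-prod}
For weights $\rho,\rho'$ we have
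\begin{align}
\|\rho\rho'gg'\|_n&\lesssim\|\rho g\|_n\|\rho'g'\|_n,&&2\le n\le s,\label{prod}\\
\|\rho\rho'[\p^\alpha,g]g'\|_0&\lesssim\|\rho g\|_n\|\rho'g'\|_{n-1},&&|\alpha|\le n,\quad3\le n\le s,\label{comm}\\
\|\rho gg'\|_n&\lesssim\|g\|_s\|\rho g'\|_n,&&0\le n\le s.\label{mult}
\end{align}
If $\|V\|_s\le\delta$ and $0\le n\le s$, then
\begin{equation}\label{cbound}
\|A-I\|_s+\|A^{-1}-I\|_s\lesssim\|V\|_s,\qquad\|\rho\beta_\pm\|_n\lesssim\|\rho V_\pm\|_n.
\end{equation}
\end{lem}

\begin{proof}
If $n\ge2$ and $|\alpha|+|\alpha'|\le n$, then $\|\rho\p^\alpha g\,\rho'\p^{\alpha'}g'\|_0\lesssim\|\rho g\|_n\|\rho'g'\|_n$. This follows from $H^2\subset L^\infty$ when $\alpha$ or $\alpha'$ is zero, and from $H^1\subset L^4$ otherwise. It gives \eqref{prod}. Applied to $\nabla g$ and $g'$ with $n-1$ in place of $n$, it gives \eqref{comm}. The bound \eqref{mult} follows from \eqref{prod} if $n\ge2$, and from $H^s\subset W^{1,\infty}$ if $n\le1$. Finally, $1/J-1=\sum_{j\ge1}(b^1)^j$ converges in the algebra $H^s$, so \eqref{cbound} follows from \eqref{coef} and \eqref{mult}.
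\end{proof}

\subsection{Weighted chain rule and trace theorem}

\begin{lem}\label{lem-chain}
Let $(f,\La_\pm)$ and $V$ be related by \eqref{Phi}--\eqref{b}, with $|f|\le1-\frac{c_0}2$ and $|\p_1f|\le1$. If $\|V\|_s\le\delta$ or $\sum_\pm\|\La_\pm\|_{H^s(\Om\setminus\Ga_f)}\le\delta$, then for every weight $\rho$ and $0\le n\le s$,
\[
\|\rho V_\pm\|_n\simeq\sum_{|\alpha|\le n}\|\rho\nabla^\alpha\La_\pm\|_{L^2(\Om\setminus\Ga_f)}.
\]
\end{lem}

\begin{proof}
The weight is the same in both coordinate systems. Omitting compositions with $\Phi$, we have $J=1/h^1$, $b^2=h^2/h^1$, and
\begin{align*}
\p_1&=\p_x-\frac{b^2}J\p_y,&\p_2&=\frac1J\p_y,&\La_\pm&=V_\pm+V_\pm^1\frac bJ,\\
\p_x&=\p_1+\frac{h^2}{h^1}\p_2,&\p_y&=\frac1{h^1}\p_2,&V_\pm&=\La_\pm-\La^1_\pm\frac{h-e_1}{h^1}.
\end{align*}
Suppose that $\|V\|_s$ is small. By the first line and \eqref{mult}, $\|\rho\La_\pm\|_n\lesssim\|\rho V_\pm\|_n$, and $\p_1,\p_2$ map $H^j$ to $H^{j-1}$ for $1\le j\le s$. As $J\simeq1$, this proves the inequality $\gtrsim$.

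The two components of $\Om\setminus\Ga_f$ are uniformly bi-Lipschitz images of a flat strip. So the embeddings $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$, and with them \eqref{mult}, hold there with uniform constants. If $\La_\pm$ are small in $H^s(\Om\setminus\Ga_f)$, the second line then gives the inequality $\lesssim$ in the same way. Taking $\rho=1$ and $n=s$ shows that each kind of smallness implies the other.
\end{proof}

The next lemma, and the kernel argument for it, are as in \cite[Section 3.2]{CL24}. It is needed only to express the result in terms of $E_s$ and $G_s$.

\begin{lem}\label{lem-trace}
If $\phi$ is the trace of $g$ on $\{y=a\}$ from either side, then $\|\rho\langle\p_x\rangle^{1/2}\phi\|_{L^2(\R)}\lesssim\|\rho g\|_1$ for every weight $\rho$.
\end{lem}

\begin{proof}
The usual trace theorem gives $\|\rho\phi\|_{H^{1/2}(\R)}\lesssim\|\rho g\|_1$, so it suffices to bound a commutator. From $\langle\xi\rangle^{1/2}=1+c\int_0^\infty e^{-\tau}(1-e^{-\tau\xi^2})\tau^{-5/4}\dd\tau$ we get
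\begin{gather*}
[\rho,\langle\p_x\rangle^{\frac12}]\phi(x)=\int_\R\kappa(z)\big(\rho(x-z)-\rho(x)\big)\phi(x-z)\,\dd z,\\
\kappa(z)=\frac c{\sqrt{4\pi}}\int_0^\infty e^{-\tau-z^2/(4\tau)}\tau^{-\frac74}\,\dd\tau\lesssim|z|^{-\frac32}e^{-|z|/2}.
\end{gather*}
Since $|\rho(x-z)-\rho(x)|\lesssim|z|\langle z\rangle^C\rho(x-z)$, Young's inequality bounds the $L^2$ norm of the commutator by $C\|\rho\phi\|_{L^2(\R)}$.
\end{proof}

\section{Weighted estimate of the pressure}\label{s4}

In this section we solve for the pressure by means of the orthogonal projection $\PP$ of $L^2(\Om)$ onto $\Ld$. This operator does not depend on the sheet. By \eqref{stream} it is given by a Dirichlet problem, so the Poincar\'e inequality controls the low frequencies.

\begin{lem}\label{lem-leray}
For every weight $\rho$ and $0\le n\le s$, we have $\|\rho\,\PP g\|_n\lesssim\|\rho g\|_n$.
\end{lem}

\begin{proof}
We have $\PP g=\nabla^\perp\theta$, where $\theta\in H^1_0(\Om)$ satisfies $\int\nabla\theta\cdot\nabla\phi=\int g\cdot\nabla^\perp\phi$ for all $\phi\in H_0^1(\Om)$. Let $w(x)>0$ be bounded and Lipschitz with $|w'|\le w$. The choice $\phi=w^2\theta$ gives
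\[
\|\nabla(w\theta)\|_0^2-\|w'\theta\|_0^2\le\|wg\|_0\big(\|\nabla(w\theta)\|_0+\|w'\theta\|_0\big).
\]
The Poincar\'e inequality on $(-1,1)$ gives $\|w'\theta\|_0\le\frac2\pi\|\nabla(w\theta)\|_0$. Hence $\|w\nabla\theta\|_0\lesssim\|wg\|_0$. Let $\tilde\rho$ be obtained from $\rho$ by replacing $\langle x\pm t\rangle$ with $(C^2+(x\pm t)^2)^{1/2}$. Then $\tilde\rho\simeq\rho$, and $|\p_x\tilde\rho|\le\tilde\rho$ if $C$ is large. Taking $w=\min(\tilde\rho,\ell)$ and letting $\ell\to\infty$ proves the case $n=0$.

Put $W=\PP g$. Since $\PP$ commutes with horizontal translations, the same bound controls $\rho\p_x^jW$ for $j\le n$. In each layer $\dv W=0$ and $\curl W=\curl g$, that is,
\[
\p_yW=(\p_xW^2-\curl g,\ -\p_xW^1).
\]
The remaining derivatives are bounded by induction on the number of $y$ derivatives.
\end{proof}

\begin{lem}\label{lem-pres}
Let $V\in\cH^0$ with $\|V\|_s\le\delta$. There is a unique pair $F\in\Ld$, $\nabla P\in L^2(\Om)$ such that $F+\cN+A^{-1}\nabla P=0$. We have
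\begin{equation}\label{F}
F=F(V)=-\big(I+\PP(A-I)\big)^{-1}\PP A\cN,
\end{equation}
and, for weights $\rho,\rho'$ and $3\le n\le s$,
\begin{equation}\label{null}
\|\rho\rho'F\|_{n-1}+\|\rho\rho'\nabla P\|_{n-1}\lesssim\|\rho V_+\|_n\|\rho'V_-\|_n.
\end{equation}
\end{lem}

\begin{proof}
The conditions on $F$ are $\PP F=F$ and $\PP A(F+\cN)=0$. Together they are equivalent to $F+\PP(A-I)F=-\PP A\cN$. By Lemmas \ref{lem-prod} and \ref{lem-leray}, the operator $\PP(A-I)$ has norm $O(\delta)$ on each weighted $H^j$, $0\le j\le s$. The Neumann series gives \eqref{F}. Since $\nabla P=-A(F+\cN)$, the left side of \eqref{null} is at most $C\|\rho\rho'\cN\|_{n-1}$. Now apply \eqref{prod} and \eqref{cbound} to the two terms of $\cN$.
\end{proof}

Consequently, for small $V$, the system \eqref{visc} is the evolution equation
\begin{equation}\label{ode}
\p_tV=X(V)+\nu\p_x^2V,\qquad X(V)_\pm=\pm\p_xV_\pm+F(V).
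\end{equation}

\section{Weighted energy estimate}\label{s5}

In this section we prove Proposition \ref{prop}. We begin with two identities for the linear system, then choose the energy, and finally estimate its derivative.

\subsection{Two integral identities}

\begin{lem}\label{lem-id}
Let $U_\pm$ be vector-valued functions which satisfy
\begin{equation}\label{lin}
\p_\mp U_\pm+\beta_-\p_xU_++\beta_+\p_xU_-=R,
\end{equation}
with the same $R$ for both signs. Let $S$ be a symmetric matrix function and $T=\beta_+S$. Assume that, for some weight $\rho$, the functions $\beta_\pm$, $S/\rho^2$ and their $(t,x)$ derivatives are bounded, and that $\rho U_\pm$ and their $(t,x)$ derivatives are in $L^2$. Then
\begin{equation}\label{id1}
\begin{aligned}
\frac{\dd}{\dd t}\int SU_+\cdot U_+={}&\int\big(\p_-S+\p_x(\beta_-S)\big)U_+\cdot U_+\\
&+2\int SU_+\cdot R-2\int TU_+\cdot\p_xU_-,
\end{aligned}
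\end{equation}
\begin{equation}\label{id2}
\begin{aligned}
\frac12\frac{\dd}{\dd t}\int T(U_+-U_-)\cdot(U_+-U_-)&=2\int TU_+\cdot\p_xU_-+\frac12\int(\p_+T)U_-\cdot U_-\\
&\quad+\frac12\int(\p_-T)U_+\cdot(U_+-2U_-).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
For \eqref{id1}, multiply the equation for $U_+$ by $2SU_+$ and integrate by parts in $x$. Subtracting the two equations gives $\p_t(U_+-U_-)=\p_x(U_++U_-)$. So the left side of \eqref{id2} equals
\[
\frac12\int(\p_tT)(U_+-U_-)\cdot(U_+-U_-)+\int T(U_+-U_-)\cdot\p_x(U_++U_-).
\]
After integration by parts, the second integral is
\[
2\int TU_+\cdot\p_xU_-+\frac12\int(\p_xT)U_-\cdot U_--\frac12\int(\p_xT)U_+\cdot(U_+-2U_-).
\]
This gives \eqref{id2}.
\end{proof}

The substitution $(x,U_+,U_-,\beta_+,\beta_-)\mapsto(-x,U_-,U_+,-\beta_-,-\beta_+)$ preserves \eqref{lin}. It yields the \emph{mirror identities} for $U_-$, in which $T=-\beta_-S$.

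\subsection{The modified energy}

Write $\nabla^{\le k}W=(\p^\alpha W)_{|\alpha|\le k}$. For families $U=(U_\alpha)_{|\alpha|\le k}$ and $U'$ of vectors in $\R^2$, define a symmetric matrix $Q_k=Q_k(b)$ by
\begin{gather*}
Q_kU\cdot U'=\sum_{j\le k}AU_{(j,0)}\cdot U'_{(j,0)}+\sum_{|\alpha|<k}\omega_\alpha(U)\,\omega_\alpha(U'),\\
\omega_\alpha(U)=e_2\cdot AU_{\alpha+(1,0)}-e_1\cdot AU_{\alpha+(0,1)}.
\end{gather*}
It has two pointwise properties. First, for small $b$,
\begin{equation}\label{Q1}
Q_k\nabla^{\le k}W\cdot\nabla^{\le k}W\simeq|\nabla^{\le k}W|^2\qquad\text{if }\dv W=0.
\end{equation}
Indeed, when $A=I$ we have $\p_y\p^\alpha W=(\p_x\p^\alpha W^2-\omega_\alpha,\,-\p_x\p^\alpha W^1)$, and \eqref{Q1} follows by induction on $\alpha_2$. It persists when $A$ is close to $I$. Second, every $\omega_\alpha$ vanishes on the family $\Pi=(A^{-1}\nabla\p^\alpha P)_{|\alpha|\le k}$, because mixed derivatives commute. Hence
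\begin{equation}\label{Q2}
Q_kU\cdot\Pi=\sum_{j\le k}U_{(j,0)}\cdot\nabla\p_x^jP.
\end{equation}

The function $q(\xi)=\int_0^\xi\langle\tau\rangle^{-2\mu}\dd\tau$ is bounded because $\mu>\frac12$. So $m_{\pm,\gamma}=\si_\pm^{2\gamma}e^{q(\pm x-t)}$ satisfies
\begin{equation}\label{m}
m_{\pm,\gamma}\simeq\si_\pm^{2\gamma},\qquad|\p_{t,x}m_{\pm,\gamma}|\lesssim m_{\pm,\gamma},\qquad\p_\mp m_{\pm,\gamma}=-2\si_\mp^{-2}m_{\pm,\gamma}.
\end{equation}
Put $S_{\pm,k}=m_{\pm,\gamma}Q_k$ and $T_\pm=\pm\beta_\pm S_{\pm,s}$. The modified energy is
\[
\cI(t,V)=\sum_{+,-}\Big(\sum_{(k,\gamma)}\int S_{\pm,k}\nabla^{\le k}V_\pm\cdot\nabla^{\le k}V_\pm+2\int T_\pm\nabla^{\le s}b\cdot\nabla^{\le s}b\Big).
\]
Since $|T_\pm|\lesssim\si_\pm^4|V_\pm|\lesssim\cE^{1/2}$, we deduce from \eqref{Q1} that $\cI\simeq\cE$ when $\cE\le\delta^2$.

\subsection{Proof of the a priori estimate}

\begin{proof}[Proof of Proposition \ref{prop}]
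By \eqref{ode},
\[
\frac{\dd}{\dd t}\cI=\cI_0+\nu\cI_1,\qquad\cI_0=\p_t\cI+\dd_V\cI[X(V)],\qquad\cI_1=\dd_V\cI[\p_x^2V].
\]
We will show that
\begin{equation}\label{goal}
\cI_0\le-c\cG+C\cE^{\frac12}\cG,\qquad\cI_1\le C\cE.
\end{equation}
For small $\delta$ this gives $\frac{\dd}{\dd t}\cI+\frac c2\cG\le C\nu\cI$. The proposition then follows from Gronwall's inequality, since $\nu t\le1$.

At a given instant, $\cI_0$ is the derivative of $\cI$ along a curve through $V$ with velocity $X(V)$. Lemma \ref{lem-id} uses the equation only at the instant considered. So in Steps 1--4, which treat $\cI_0$, we compute with $\p_\mp V_\pm=F$, that is, with \eqref{sys}. We treat the terms of $\cI$ with the sign $+$. The others are treated in the same way by the mirror identities.

Fix $(k,\gamma)$, and write $U_\pm=\nabla^{\le k}V_\pm$, $m=m_{+,\gamma}$, $S=S_{+,k}$ and $T=\beta_+S$. Differentiating \eqref{sys} in each layer gives \eqref{lin} with $R=-\Pi-r$, where
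\[
r_\alpha=[\p^\alpha,\beta_-]\p_xV_++[\p^\alpha,\beta_+]\p_xV_-+[\p^\alpha,A^{-1}-I]\nabla P.
\]
Since $\p_xV\in\cH^0$, Lemma \ref{lem-id} applies and all the integrals below converge.

\medskip
\textbf{Step 1: pointwise bounds.}
Let $n_\pm=|V_\pm|+|\p_xV_\pm|+|F|$. By \eqref{null} and $H^2\subset L^\infty$, we have $\rho n_\pm\lesssim\|\rho V_\pm\|_3$ for every weight $\rho$. Thus
\begin{equation}\label{pt1}
\si_\pm^5n_\pm\lesssim\cE^{\frac12},\qquad\si_\pm^5n_\pm\lesssim\si_\mp\cG^{\frac12}.
\end{equation}
We have $\p_\mp V_\pm=F$ and $\p_\pm V_\pm=F\pm2\p_xV_\pm$, and $\beta_\pm$ contains the factor $V_\pm^1$. Therefore
\begin{equation}\label{pt2}
|\p_\pm V|+|\beta_\pm|+|\p_{t,x}\beta_\pm|\lesssim n_\pm.
\end{equation}

\textbf{Step 2: the first term of \eqref{id1}.}
By \eqref{m}, \eqref{pt1} and \eqref{pt2},
\[
|\p_-S+2\si_-^{-2}S|+|\p_x(\beta_-S)|\lesssim mn_-\lesssim\cE^{\frac12}m\si_-^{-2}.
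\]
By \eqref{Q1}, the first term is at most $-c\|\si_+^\gamma\si_-^{-1}V_+\|_k^2+C\cE^{1/2}\cG$.

\medskip
\textbf{Step 3: the commutators and the pressure.}
We use \eqref{comm}, \eqref{cbound} and \eqref{null}, placing the weight $\si_+^\gamma\si_-^{-1}$ on $V_+$ and the weight $\si_-^2$ on $V_-$. This gives
\[
\|\si_+^\gamma\si_-\nabla P\|_{k-1}+\|\si_+^\gamma\si_-r\|_0\lesssim\|\si_+^\gamma\si_-^{-1}V_+\|_k\|\si_-^2V_-\|_k\lesssim(\cE\cG)^{\frac12}.
\]
For $1\le j\le k$, we have $\p_x^jV_+\in\Ld$, and $\p_x^jP$ belongs to $H^1$ of the whole strip. So we can integrate by parts with no boundary term, either on the sheet or on the walls:
\[
\int m\,\p_x^jV_+\cdot\nabla\p_x^jP=-\int(\p_xm)\,\p_x^jV_+^1\,\p_x^jP.
\]
The right side contains at most $k-1$ derivatives of $\nabla P$, and so does the term $j=0$ of \eqref{Q2}. Hence
\[
\Big|\int SU_+\cdot R\Big|\lesssim\|\si_+^\gamma\si_-^{-1}V_+\|_k\big(\|\si_+^\gamma\si_-\nabla P\|_{k-1}+\|\si_+^\gamma\si_-r\|_0\big)\lesssim\cE^{\frac12}\cG.
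\]

\textbf{Step 4: the last term of \eqref{id1}.}
If $(k,\gamma)=(3,5)$, this term contains only four derivatives of $V_-$. Since $s\ge4$, it is bounded by
\[
C\|\si_+^5\si_-^{-1}n_+\|_{L^\infty}\|\si_+^5\si_-^{-1}V_+\|_3\|\si_-^2V_-\|_4\lesssim\cE^{\frac12}\cG.
\]
If $(k,\gamma)=(s,2)$, we add \eqref{id2}, whose left side is the derivative of the $T_+$ term in $\cI$. The integrals of $TU_+\cdot\p_xU_-$ cancel. By \eqref{m}, \eqref{pt1} and \eqref{pt2},
\begin{gather*}
|\p_-T|\lesssim m(n_-+n_+\si_-^{-2})\lesssim\cE^{\frac12}m\si_-^{-2},\\
|\p_+T|+|\p_-T|\lesssim\si_+^4n_+\lesssim\cG^{\frac12}\si_-\si_+^{-1}.
\end{gather*}
We use the first bound for $(\p_-T)U_+\cdot U_+$, and the second for the terms which contain $U_-$. The remaining integrals in \eqref{id2} are then bounded by
\[
C\cE^{\frac12}\cG+C\cG^{\frac12}\|\si_-\si_+^{-1}U_-\|_0\big(\|U_+\|_0+\|U_-\|_0\big)\lesssim\cE^{\frac12}\cG.
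\]
Summing over $(k,\gamma)$ and the two signs proves the first inequality in \eqref{goal}.

\medskip
\textbf{Step 5: the viscous term.}
Let $\cD=\cE(t,\p_x V)$. In $\cI_1$, the variation $\p_x^2V$ falls either on the coefficients $S_{\pm,k}$, $T_\pm$ or on the differentiated fields. Since $\si_\pm^5|\p_x^2V_\pm|\lesssim\cD^{1/2}$, the variations of the coefficients are $O(m_{\pm,\gamma}\cD^{1/2})$ and $O(\cD^{1/2})$, respectively. They contribute $O(\cE\cD^{1/2})$.

In the other terms we integrate by parts once in $x$. If the derivative does not fall on a coefficient, we obtain $-2$ times the quadratic form in $\cI$, with the same coefficients, evaluated at $\p_xV$. This is at most $-c\cD$, by \eqref{Q1} and $|T_\pm|\lesssim\delta$. If it falls on a coefficient, we use $|\p_xS_{\pm,k}|\lesssim m_{\pm,\gamma}$ and $|\p_xT_\pm|\lesssim1$ to obtain $O((\cE\cD)^{1/2})$. Hence
\[
\cI_1\le-c\cD+C(\cE\cD)^{\frac12}\le C\cE.\qedhere
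\]
\end{proof}

\section{Global solutions of the current-vortex sheet problem}\label{s6}

We now prove Theorem \ref{thm}. By \eqref{com}, $\La_\pm^0\in\Ld$ and the initial magnetic field is tangent to $\Ga_{f^0}$. If $\epsilon_0$ is small, then $|\p_1f^0|\le1$ and $h^1\ge\frac12$ at $t=0$. Section \ref{s21} and Lemma \ref{lem-chain} therefore provide $a$ and $V^0\in\cH^0$ with
\[
|a|\le\|f^0\|_{L^\infty}\le1-c_0,\qquad\cE(0,V^0)\lesssim E_s(0).
\]

\subsection{The regularized system}

Fix $0<\nu\le1$. We solve \eqref{ode} on $[0,1/\nu]$ with the datum $e^{\nu\p_x^2}V^0$. Horizontal translations form a strongly continuous group on $\cH^n$, with polynomially growing norms. Hence the Gaussian convolutions $e^{\tau\p_x^2}$ form a strongly continuous semigroup on $\cH^n$, and they map $\cH^n$ to $\cH^{n+1}$ with norm $O(\tau^{-1/2})$ for $0<\tau\le1$. In particular the datum lies in $\cH^2$, and its energy is $O(E_s(0))$ uniformly in $\nu$.

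By \eqref{F}, $X(V)=\cL(V)\p_xV$. By Lemmas \ref{lem-prod} and \ref{lem-leray}, $\cL$ is a convergent power series in $V\in H^s$ near the origin, with values in the bounded operators on $\cH^0$. Since $X$ commutes with horizontal translations,
\[
\p_xX(V)=\cL(V)\p_x^2V+\big(\dd\cL(V)[\p_xV]\big)\p_xV.
\]
So, in the region $\|V\|_s\le\delta$, the map $X:\cH^2\to\cH^1$ is Lipschitz on bounded sets, and
\begin{equation}\label{tame}
\|X(V)\|_{\cH^0}\lesssim\|V\|_{\cH^1},\qquad\|X(V)\|_{\cH^1}\lesssim\|V\|_{\cH^2}+\|V\|_{\cH^1}^2.
\end{equation}
The contraction principle applied to
\begin{equation}\label{duh}
V(t)=e^{\nu t\p_x^2}V(0)+\int_0^te^{\nu(t-\tau)\p_x^2}X(V(\tau))\,\dd\tau
\end{equation}
gives a local solution $V^\nu\in C_t\cH^2\cap C^1_t\cH^0$. It can be continued as long as it is bounded in $\cH^2$ and $\|V^\nu\|_s\le\delta/2$.

If $\epsilon_0$ is small, Proposition \ref{prop} and a continuity argument give
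\begin{equation}\label{unif}
\cE(t)+\int_0^t\cG(\tau)\,\dd\tau\le CE_s(0)\ll\delta^2
\end{equation}
for all $t\le1/\nu$ in the interval of existence. By \eqref{tame} and \eqref{duh}, the function $\phi=\|V^\nu\|_{\cH^1}$ satisfies
\[
\phi(t)\le K+K\int_0^t(t-\tau)^{-\frac12}\phi(\tau)\,\dd\tau,
\]
with $K$ depending on $\nu$. Iterating this once and applying Gronwall's inequality shows that $\phi$ is bounded. The same argument then applies to $\|V^\nu\|_{\cH^2}$. Hence $V^\nu$ exists and satisfies \eqref{unif} on $[0,1/\nu]$.

\subsection{Existence and the estimates of the free surface}

On each bounded time interval, $V^\nu$ is bounded in $\cH^0$ and $\p_tV^\nu$ is bounded in $L^2$, uniformly as $\nu\to0$. The embedding $\cH^0\subset H^{s-1}$ is compact, by Rellich's theorem and the growth of the weights. By the Arzel\`a--Ascoli theorem, a sequence $V^\nu$ with $\nu\to0$ converges in $H^{s-1}$, locally uniformly in $t\ge0$, to a limit $V$ with $V(0)=V^0$. The coefficients $A$ and $\beta_\pm$ converge uniformly, so $F(V^\nu)\to F(V)$ in $L^2$ by \eqref{F}. Thus $V$ is a global solution of \eqref{sys}. It satisfies \eqref{unif} for all $t\ge0$, by weak lower semicontinuity and Fatou's lemma. Moreover $F,\nabla P\in L^\infty_tH^{s-1}$ by \eqref{null}.

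Lemma \ref{lem-eq} turns $V$ into a global solution of \eqref{els} with the prescribed data. By \eqref{Phi} and \eqref{b},
\[
|f-a|+|\p_1f|\le3\|b\|_{L^\infty}\lesssim E_s(0)^{\frac12}.
\]
Since $|a|\le\|f^0\|_{L^\infty}$, this proves the bound on $\|f(t)\|_{L^\infty}$ when $\epsilon_0$ is small. Lemma \ref{lem-chain} now bounds the interior terms of $E_s$ and $G_s$ by $C\cE$ and $C\cG$. By \eqref{trace}, Lemma \ref{lem-trace} with $g=\p_x^jV_\pm^2$, $j\le s-1$, does the same for the surface terms. The energy inequality of Theorem \ref{thm} therefore follows from \eqref{unif}.

\subsection{Uniqueness}

Consider a second solution in the class \eqref{class} with the same data, and mark its quantities with a tilde. The set of times at which the two solutions agree is closed. So it suffices to show that if they agree at a time $t_0$, then they agree on some interval $[t_0,t_1]$ with $t_1>t_0$.

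At time $t_0$ the field $\tilde h$ is close to $e_1$, and it is Lipschitz in space and time on each side of the sheet. Hence $\tilde h^1\ge\frac12$ on such an interval. By Lemma \ref{lem-eq}, $\tilde V$ solves \eqref{sys} there, with the same $a$. The functions $\tilde V$ and $\p_x\tilde V$ are bounded in $L^2\cap L^\infty$, $\p_t\tilde V$ is bounded in $L^2$, and $1/\tilde J$ is bounded.

The difference $U=\tilde V-V$ satisfies \eqref{lin} with $R=-\tilde A^{-1}\nabla(\tilde P-P)-r$, where
\[
r=(\tilde\beta_--\beta_-)\p_x\tilde V_++(\tilde\beta_+-\beta_+)\p_x\tilde V_-+(\tilde A^{-1}-A^{-1})\nabla P.
\]
As $\nabla P$ is bounded, $|r|\le K|U|$, where $K$ denotes constants depending on the two solutions. We add \eqref{id1}, \eqref{id2} and their mirror identities, with $S=\tilde A$. The $(t,x)$ derivatives of $\tilde A$ are bounded by \eqref{kin}, and those of $\beta_\pm$ by \eqref{pt2}. The pressure drops out because $U_\pm\in\Ld$. We obtain
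\begin{multline*}
\frac{\dd}{\dd t}\int\Big(\tilde AU_+\cdot U_++\tilde AU_-\cdot U_-+\frac{\beta_+-\beta_-}2\,\tilde A(U_+-U_-)\cdot(U_+-U_-)\Big)\\
\le K\|U\|_0^2.
\end{multline*}
Since $\tilde A$ is uniformly positive and $|\beta_\pm|\le\frac14$, the integral is comparable to $\|U\|_0^2$. Gronwall's inequality gives $\tilde V=V$ on $[t_0,t_1]$. By \eqref{Phi}--\eqref{b}, the two solutions agree there, the pressure being determined up to a function of time. This completes the proof of Theorem \ref{thm}.\qed

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, \emph{Invent. Math.} 145 (2001), 597--618.

\bibitem{Ax} W. I. Axford, Note on a problem of magnetohydrodynamic stability, \emph{Canad. J. Phys.} 40 (1962), 654--655.

\bibitem{BSS} C. Bardos, C. Sulem and P.-L. Sulem, Longtime dynamics of a conductive fluid in the presence of a strong magnetic field, \emph{Trans. Amer. Math. Soc.} 305 (1988), 175--191.

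\bibitem{Be} J. T. Beale, Large-time regularity of viscous surface waves, \emph{Arch. Rational Mech. Anal.} 84 (1984), 307--352.

\bibitem{Cai} Y. Cai, Global nonlinear stability of the plasma-vacuum free boundary problem for the 2D ideal incompressible MHD, arXiv:2609.10009.

\bibitem{CL18} Y. Cai and Z. Lei, Global well-posedness of the incompressible magnetohydrodynamics, \emph{Arch. Ration. Mech. Anal.} 228 (2018), 969--993.

\bibitem{CL24} Y. Cai and Z. Lei, Global current-vortex sheets in the two-dimensional ideal incompressible MHD, arXiv:2410.20782.

\bibitem{CMST} J.-F. Coulombel, A. Morando, P. Secchi and P. Trebeschi, A priori estimates for 3D incompressible current-vortex sheets, \emph{Comm. Math. Phys.} 311 (2012), 247--275.

\bibitem{DJ} M.-L. Dubreil-Jacotin, Sur la d\'etermination rigoureuse des ondes permanentes p\'eriodiques d'ampleur finie, \emph{J. Math. Pures Appl.} 13 (1934), 217--291.

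\bibitem{FR} E. Frieman and M. Rotenberg, On hydromagnetic stability of stationary equilibria, \emph{Rev. Mod. Phys.} 32 (1960), 898--902.

\bibitem{Gi} M. Giardi, Ideal MHD below the classical well-posedness threshold, arXiv:2609.01093.

\bibitem{HXY} L.-B. He, L. Xu and P. Yu, On global dynamics of three dimensional magnetohydrodynamics: nonlinear stability of Alfv\'en waves, \emph{Ann. PDE} 4 (2018), Paper No. 5.

\bibitem{ITV} K. I. Ilin, Y. L. Trakhinin and V. A. Vladimirov, The stability of steady magnetohydrodynamic flows with current-vortex sheets, \emph{Phys. Plasmas} 10 (2003), 2649--2658.

\bibitem{LX} S. Liu and Z. Xin, Local well-posedness of the incompressible current-vortex sheet problems, arXiv:2309.03534.

\bibitem{LYY} G. K. Luli, S. Yang and P. Yu, On one-dimension semi-linear wave equations with null conditions, \emph{Adv. Math.} 329 (2018), 174--188.

\bibitem{SWZ} Y. Sun, W. Wang and Z. Zhang, Nonlinear stability of the current-vortex sheet to the incompressible MHD equations, \emph{Comm. Pure Appl. Math.} 71 (2018), 356--403.

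\bibitem{Sy} S. I. Syrovatskii, The stability of tangential discontinuities in a magnetohydrodynamic medium, \emph{Zh. Eksper. Teoret. Fiz.} 24 (1953), 622--629.

\bibitem{Tra} Y. Trakhinin, On the existence of incompressible current-vortex sheets: study of a linearized free boundary value problem, \emph{Math. Methods Appl. Sci.} 28 (2005), 917--945.

\bibitem{WZ} D. Wei and Z. Zhang, Global well-posedness of the MHD equations in a homogeneous magnetic field, \emph{Anal. PDE} 10 (2017), 1361--1406.

\bibitem{Zha} D. Zha, On one-dimension quasilinear wave equations with null conditions, arXiv:1912.05116.

\end{thebibliography}

\end{document}
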